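\documentclass[letterpaper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Dec}{\mathsf{D}}

\begin{document}

\title{An Elementary Proof that Iterative Hard-Decision Decoding Approaches Capacity at High Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jian, Pfister, and Narayanan showed that spatially-coupled generalized product codes with BCH components approach the capacity of the binary symmetric channel at high rates under iterative hard-decision decoding (HDD). Their proof combines the asymptotic weight spectrum of BCH codes, a scaling limit of density evolution (DE), and the potential-function theory of threshold saturation. In this paper, the same theorem is proved, for the same ensemble and decoder, without these tools. A counting argument shows that a long BCH decoder creates at most two new errors on average. Chebyshev's inequality and one induction then show that decoding advances along the coupled chain by at least one position per iteration.
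\end{abstract}

\section{Introduction}

In 1981, Tanner described how to build long codes by placing short component codes on the nodes of a graph~\cite{Tanner}. These are now called generalized low-density parity-check (GLDPC) codes. With BCH components, they can be decoded by exchanging single bits between algebraic decoders, and spatially-coupled constructions of this kind are widely used in optical communication~\cite{Smith}. Jian, Pfister, and Narayanan~\cite{JPN} proved that, at high rates, the restriction to hard decisions costs almost nothing. The redundancy of their coupled ensemble can be brought within any factor greater than one of the Shannon limit for the binary symmetric channel (BSC).

The proof in~\cite{JPN} has four stages. First, the miscorrection probabilities are expanded in terms of the BCH weight spectrum and estimated with a theorem of Sidel'nikov~\cite{Sidelnikov}. Second, a Poisson limit of the DE recursion is derived. Third, the threshold saturation theorem of Yedla \emph{et al.}~\cite{Yedla} is applied, and the root of a potential function is located using incomplete beta functions. Finally, the bound is carried back to finite component length. Related ensembles were later studied by Zhang \emph{et al.}~\cite{Zhang}, who also use potential functions, and by H\"ager \emph{et al.}~\cite{Hager}. Their main results concern erasures or decoding without miscorrection. Miscorrection in the ensemble of~\cite{Zhang} is considered in~\cite{Truhachev}. We know of no proof of the capacity theorem other than the one in~\cite{JPN}.

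In this paper, we replace all four stages by a direct argument. For large $t$, a $t$-error-correcting decoder nearly always succeeds if its expected number of input errors is a little below $t$. At the edge of the decoded part of the chain, about half of the inputs to a constraint come from constraints that already succeed. The other half can therefore have an error rate of almost $2t/n$, where $n$ is the component length. This is the threshold needed to approach capacity. One must also check that miscorrection does not raise the error rate much in the undecoded part, and a crude bound is enough for that.

Both steps have precedents. Hsieh, Rush, and Venkataramanan~\cite{Hsieh} avoid potential functions for coupled sparse regression codes by following the decoding front of a recursion whose update tends to a step function. Our induction is in the same spirit. The rule that miscorrection has probability about $1/t!$ is well known~\cite{McEliece,Justesen}, and so is the use of character sums to count solutions of BCH syndrome equations~\cite{Helleseth}. We bound these sums by the moment argument of Mordell~\cite{Mordell}, which is given in full. From coding theory, we use only the BCH bound and the standard DE description of a message-passing decoder.

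\section{Ensemble and Decoding Algorithm}

In this section, we recall the ensemble and the decoder of~\cite{JPN}.

\subsection{Ensemble}

Let $q=2^{\nu}$ and $n=q-1>2t$. For $a\in\F$, define
\[
h(a)\triangleq(a,a^{3},\dots,a^{2t-1})\in\F^{t}.
\]
The $t$-error-correcting primitive BCH code $\Cc$ consists of the binary vectors $\bm{c}$, indexed by $\F^{*}$, with $\sum_{a}c_{a}h(a)=0$. It has at most $\nu t$ parity bits. By the BCH bound, its nonzero codewords have weight at least $2t+1$~\cite[Ch.~7]{MS}.

\begin{defn}
The $(\Cc,m,L,w)$ ensemble has $mn/2$ bit nodes of degree $2$ at each position $1,\dots,L$, and $m$ constraint nodes for $\Cc$ at each position $1,\dots,L+w-1$. Here, $2$ and $w$ divide $mn$. The $mn$ sockets at each bit or constraint position are divided uniformly at random into $w$ equal groups, numbered from $0$. Group $k$ at bit position $i$ is randomly matched to group $w-1-k$ at constraint position $i+k$. Unmatched sockets hold known zeros.
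\end{defn}

Counting parity checks shows that the design rate $R$, which is a lower bound on the rate of every code in the ensemble, satisfies
\begin{equation}
0<1-R\leq\frac{2\nu t}{n}\left(1+\frac{w-1}{L}\right).\label{eq:rate}
\end{equation}

\subsection{Iterative HDD}

The bounded-distance decoder $\Dec$ maps a word to the codeword within distance $t$, if there is one, and otherwise leaves the word unchanged. Its output in coordinate $a$ is denoted by $\Dec_{a}$.

Initially, each bit sends its channel value to both of its neighbors. The next message from a bit to one neighbor is computed at the other neighbor. That constraint takes its vector of incoming messages, overwrites the entry of this bit with the channel value, applies $\Dec$, and returns the resulting entry. No miscorrections are removed.

\section{Summary of Main Results}

Let $C(p)=1-H(p)$ be the capacity of the BSC with crossover probability $p$, where $H$ is the binary entropy function. Let $p^{*}$ be the noise threshold of the ensemble as $m\to\infty$, which is defined in~\eqref{eq:threshold}.

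\begin{defn}[{\cite[Def.~4]{JPN}}]
The ensemble is \emph{$\epsilon$-redundancy achieving} when
\[
\frac{1-C(p^{*})}{1-R}\geq1-\epsilon.
\]
\end{defn}

\begin{thm}[{\cite[Thm.~5]{JPN}}]\label{thm:main}
Given $\epsilon>0$, one can choose $t$, $n$, $L$, and $w$ so that the $(\Cc,m,L,w)$ ensemble, with $\Cc$ the $t$-error-correcting BCH code of length $n$, is $\epsilon$-redundancy achieving under iterative HDD.
\end{thm}
\begin{IEEEproof}
The proof is given in Section~\ref{sec:capacity}.
\end{IEEEproof}

\begin{rem}
The parameters can be specified. For $\epsilon\leq1$ and $\delta=\epsilon/6$, every choice of $t\geq4/\delta^{3}$, $w\geq1/\delta$, and $L\geq w/\delta$ works once $\nu$ is large enough in terms of $t$ and $\delta$. In particular, $w$ need not be large compared with $t$.
\end{rem}

Section~\ref{sec:DE} states the DE recursion, and Section~\ref{sec:BCH} gives two upper bounds on its update function. These yield a threshold close to $2t/n$ in Section~\ref{sec:bounds}, which is compared with capacity in Section~\ref{sec:capacity}.

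\section{Density Evolution}\label{sec:DE}

Since $\Dec$ commutes with adding a codeword, error probabilities can be computed as if the zero codeword were sent. Choose a coordinate $A\in\F^{*}$ uniformly, and let the other entries of a word $\bm{v}$ be independent Bernoulli$(x)$ variables. Let $P(x)$ and $Q(x)$ be the probabilities that $\Dec_{A}(\bm{v})=1$ when $v_{A}$ is set to $1$ and to $0$, respectively. The DE update on the BSC$(p)$ is
\[
f(x;p)\triangleq pP(x)+(1-p)Q(x).
\]
This is the function called $f_{n}(x;p)$ in~\cite{JPN}.

Let $x_{i}^{(\ell)}$ be the limit, as $m\to\infty$, of the error probability of a message leaving bit position $i$ in iteration $\ell$. For $i\notin\{1,\dots,L\}$, set $x_{i}^{(\ell)}=0$. Neighborhoods of fixed depth are trees with probability tending to one, so the usual DE argument~\cite{RU} applies. For $1\leq i\leq L$ and $j\in\mathbb{Z}$, it gives $x_{i}^{(0)}=p$ and
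\begin{equation}
y_{j}^{(\ell)}\triangleq\frac{1}{w}\sum_{k=0}^{w-1}x_{j-k}^{(\ell)},\quad
x_{i}^{(\ell+1)}=\frac{1}{w}\sum_{k=0}^{w-1}f\big(y_{i+k}^{(\ell)};p\big).\label{eq:DE}
\end{equation}
We say that DE \emph{succeeds} at $p$ if $x_{i}^{(\ell)}\to0$ as $\ell\to\infty$ for all $i$. As in~\cite{JPN}, the noise threshold is
\begin{equation}
p^{*}\triangleq\sup\{p\leq1\mid\text{DE succeeds at all }p'\in[0,p]\}.\label{eq:threshold}
\end{equation}

\section{BCH Component Codes}\label{sec:BCH}

One miscorrection can create $t$ new errors, which is comparable to the $2t$ channel errors per constraint that we wish to handle. In this section, we show that the average number of new errors is at most two. The starting point is that a sum of more than $2t$ random columns $h(a)$ is not much more likely to vanish than a uniform element of $\F^{t}$.

\begin{lem}\label{lem:sum}
For each $t\geq1$, there is an $n_{t}$ with the following property. If $n\geq n_{t}$, $r>2t$, and $X_{1},\dots,X_{r}$ are independent and uniform on $\F$, then
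\[
\Pr\big(h(X_{1})+\dots+h(X_{r})=0\big)\leq2q^{-t}.
\]
\end{lem}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:sum}.
\end{IEEEproof}

\begin{lem}\label{lem:new}
Let $n\geq n_{t}$, and let $\bm{e}$ have independent Bernoulli$(x)$ entries with $0\leq x<\frac12$. Then, the number $Z$ of coordinates $a$ with $e_{a}=0$ and $\Dec_{a}(\bm{e})=1$ satisfies $E[Z]\leq2$.
\end{lem}
\begin{IEEEproof}
Write $x=\frac12(1-\exp(-2\mu))$ with $\mu\geq0$. Draw independent uniform points $X_{1},\dots,X_{N}\in\F$, where $N$ is Poisson with mean $q\mu$. The numbers of occurrences of the field elements are independent Poisson variables with mean $\mu$, and each is odd with probability $x$. Thus, we may take $e_{a}$ to be the parity of the number of occurrences of $a$. Then, $\bm{e}$ has weight at most $N$ and, since $h(0)=0$, its syndrome is $S=h(X_{1})+\dots+h(X_{N})$.

Let $M$ be the number of tuples $(z_{1},\dots,z_{t})\in\F^{t}$ with $h(z_{1})+\dots+h(z_{t})=S$. Suppose that the decoder flips $d$ coordinates, where $1\leq d\leq t$. Listing them in any order and padding with zeros gives such a tuple, so $M\geq d!\geq d$. Hence, $Z\leq M$ in all cases.

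If $N\leq t$, then $\Dec(\bm{e})=\bm{0}$ and $Z=0$. For $i>t$, we view $z_{1},\dots,z_{t}$ as $t$ further uniform points and apply Lemma~\ref{lem:sum} to get
\[
E[M\mid N=i]=q^{t}\Pr\big(h(X_{1})+\dots+h(X_{i+t})=0\big)\leq2.
\]
Averaging over $N$ gives $E[Z]\leq2$.
\end{IEEEproof}

\begin{lem}\label{lem:f}
For $n\geq n_{t}$ and $0\leq x<\frac12$, we have
\begin{equation}
f(x;p)\leq p+\frac{4}{n}.\label{eq:ceiling}
\end{equation}
If $nx<t$ as well, then
\begin{equation}
f(x;p)\leq\frac{np+2t}{(t-nx)^{2}}\,x.\label{eq:contract}
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $\bm{e}$ and $Z$ be as in Lemma~\ref{lem:new}. Summing over coordinates gives $E[Z]=n(1-x)Q(x)$, so
\[
f(x;p)\leq pP(x)+\frac{2}{n}E[Z].
\]
Now,~\eqref{eq:ceiling} follows from $P(x)\leq1$ and $E[Z]\leq2$.

Let $W$ be the weight of $\bm{e}$. An error survives decoding only if there are at least $t$ other errors, so $P(x)\leq\Pr(W\geq t)$. Also, $Z\leq t$ always and $Z=0$ for $W<t$, so $E[Z]\leq t\Pr(W\geq t)$. Since $W$ has mean $nx$ and variance at most $nx$, Chebyshev's inequality gives $\Pr(W\geq t)\leq nx/(t-nx)^{2}$. This proves~\eqref{eq:contract}.
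\end{IEEEproof}

\section{Bounds on the Noise Threshold}\label{sec:bounds}

The bound~\eqref{eq:ceiling} keeps every error probability below a level $\beta$ just under $2t/n$. The bound~\eqref{eq:contract} shrinks any error probability below a level $\alpha$ just under $t/n$. In this section, we show that the region below $\alpha$ spreads from the boundary. No monotonicity of $f$ is needed.

\begin{thm}\label{thm:threshold}
Let $0<\delta\leq\frac16$, $t\geq4/\delta^{3}$, $w\geq1/\delta$, and $n\geq\max\{n_{t},4t\}$. Then, for every $L$,
\[
p^{*}\geq p_{0}\triangleq(1-4\delta)\frac{2t}{n}.
\]
\end{thm}
\begin{IEEEproof}
Fix $p\leq p_{0}$ and define
\[
\alpha\triangleq(1-\delta)\frac{t}{n},\qquad\beta\triangleq(1-3\delta)\frac{2t}{n},
\]
so that $\alpha\leq\beta<\frac12$. Since $\delta t\geq2$ and $np\leq2t$, Lemma~\ref{lem:f} gives
\begin{align}
f(x;p)&\leq p_{0}+\frac{4}{n}\leq\beta&&\text{for }0\leq x\leq\beta,\label{eq:high}\\
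f(x;p)&\leq\frac{4t}{(\delta t)^{2}}\,x\leq\delta x&&\text{for }0\leq x\leq\alpha.\label{eq:low}
\end{align}
By~\eqref{eq:high} and $p\leq\beta$, all $x_{i}^{(\ell)}$ and $y_{j}^{(\ell)}$ lie in $[0,\beta]$. We claim that
\begin{equation}
y_{j}^{(\ell)}\leq\alpha\quad\text{for all }j\leq\ell.\label{eq:front}
\end{equation}
This holds for $\ell=0$ because $y_{j}^{(0)}=0$ for $j\leq0$. Assume that it holds for $\ell$, and let $j\leq\ell+1$. From~\eqref{eq:DE},
\[
y_{j}^{(\ell+1)}\leq\frac{1}{w^{2}}\sum_{k=0}^{w-1}\sum_{k'=0}^{w-1}f\big(y_{j-k+k'}^{(\ell)};p\big),
\]
where the inequality accounts for the zeros outside the chain. If $k'<k$, then $j-k+k'\leq\ell$, and the term is at most $\delta\alpha$ by~\eqref{eq:low}. Each of the other $w(w+1)/2$ terms is at most $\beta$. Therefore,
\[
y_{j}^{(\ell+1)}\leq\delta\alpha+\frac{1+\delta}{2}\,\beta=(1-\delta-4\delta^{2})\frac{t}{n}\leq\alpha,
\]
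which proves~\eqref{eq:front}.

Since $y_{j}^{(\ell)}=0$ for $j\geq L+w$, we have $\max_{j}y_{j}^{(\ell)}\leq\alpha$ at $\ell=L+w-1$. From then on,~\eqref{eq:DE} and~\eqref{eq:low} give
\[
\max_{j}y_{j}^{(\ell+1)}\leq\max_{i}x_{i}^{(\ell+1)}\leq\delta\max_{j}y_{j}^{(\ell)}.
\]
Thus, DE succeeds at $p$.
\end{IEEEproof}

\begin{rem}
Theorem~\ref{thm:threshold} gives $np^{*}\geq2t-O(t^{2/3})$ with a coupling width of order $t^{1/3}$. The potential-function analysis in~\cite{JPN} gives the finer estimate $np^{*}\geq2t-O(1)$ for sufficiently large $n$ and $w$. We do not recover that estimate, and Theorem~\ref{thm:main} does not require it.
\end{rem}

\section{Approaching Capacity}\label{sec:capacity}

It remains to compare the entropy at the threshold with the redundancy of the ensemble.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon\leq1$. Let $\delta=\epsilon/6$, and fix integers $t\geq4/\delta^{3}$, $w\geq1/\delta$, and $L\geq w/\delta$. Take $\nu$ so large that $n=2^{\nu}-1$ satisfies
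\[
n\geq n_{t},\qquad n\geq4\nu t,\qquad\log_{2}\frac{n}{2t}\geq(1-\delta)\nu.
\]
Then,~\eqref{eq:rate} gives $1-R\leq(1+\delta)2\nu t/n<1$, and Theorem~\ref{thm:threshold} gives $p^{*}\geq p_{0}$.

We also have $p^{*}\leq\frac12$ because $R>0$. To see this, send a uniform random codeword over the BSC$(\frac12)$. The messages are independent of the codeword, and at least a fraction $R$ of the code bits are uniformly distributed. Thus, the average of $x_{1}^{(\ell)},\dots,x_{L}^{(\ell)}$ is at least $R/2$ for every $\ell$.

Since $H$ is increasing on $[0,\frac12]$ and $p_{0}\leq2t/n$,
\[
1-C(p^{*})\geq H(p_{0})\geq p_{0}\log_{2}\frac{1}{p_{0}}\geq(1-4\delta)(1-\delta)\frac{2\nu t}{n}.
\]
Dividing by the redundancy, we obtain
\[
\frac{1-C(p^{*})}{1-R}\geq\frac{(1-4\delta)(1-\delta)}{1+\delta}\geq1-6\delta=1-\epsilon,
\]
as required.
\end{IEEEproof}

\section{Conclusion}

The capacity theorem of Jian, Pfister, and Narayanan follows from two inequalities for the DE update at finite component length. The first limits the damage from miscorrection ahead of the decoding front, and the second gives contraction behind it. The argument also supplies an explicit coupling width and shows that the error probabilities decay geometrically after $L+w-1$ iterations.

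\appendices

\section{Proof of Lemma~\ref{lem:sum}}\label{app:sum}

\begin{IEEEproof}
We follow the method of Mordell~\cite{Mordell}. Let $\mathrm{Tr}$ be the trace from $\F$ to $\mathbb{F}_{2}$. For $u\in\F^{t}$, define
\[
g(u)\triangleq E\big[(-1)^{\mathrm{Tr}(u\cdot h(X_{1}))}\big]\in[-1,1].
\]
Orthogonality of characters and independence give, for every $r\geq1$,
\begin{equation}
q^{t}\Pr\big(h(X_{1})+\dots+h(X_{r})=0\big)=\sum_{u\in\F^{t}}g(u)^{r}.\label{eq:orth}
\end{equation}

First, suppose that $h(X_{1})+\dots+h(X_{2t})=0$. The nonzero values that occur an odd number of times among $X_{1},\dots,X_{2t}$ form the support of a codeword of weight at most $2t$, so there are none. Since $2t$ is even, zero also occurs an even number of times. Hence, the indices can be split into $t$ pairs with equal values. There are $K\triangleq1\cdot3\cdots(2t-1)$ pairings, and each has equal values in all its pairs with probability $q^{-t}$. By~\eqref{eq:orth},
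\begin{equation}
\sum_{u\in\F^{t}}g(u)^{2t}\leq K.\label{eq:moment}
\end{equation}

Next, fix $u\neq0$. For $b\in\F^{*}$, the variable $bX_{1}$ is uniform, so $g$ takes the value $g(u)$ at each of the vectors $(u_{1}b,u_{2}b^{3},\dots,u_{t}b^{2t-1})$. Some $u_{j}$ is nonzero, and the polynomial $u_{j}b^{2j-1}$ takes each value fewer than $2t$ times. Thus, at least $n/(2t)$ of these vectors are distinct, and~\eqref{eq:moment} implies that $g(u)^{2t}\leq2tK/n$.

It follows that $|g(u)|\leq1/K$ for all $u\neq0$ when $n\geq n_{t}\triangleq2tK^{2t+1}$. For $r>2t$, the right side of~\eqref{eq:orth} is then at most
\[
1+\frac{1}{K}\sum_{u\neq0}g(u)^{2t}\leq2,
\]
which is the stated bound.
\end{IEEEproof}

\end{document}
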